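# The homology of the Grossman–Larson algebra over an arbitrary ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic zero, the Grossman–Larson Hopf algebra of rooted trees is a free associative algebra, by theorems of Foissy and Chapoton. We compute its homology over every commutative ring, in terms of the cohomology of symmetric groups. Equivalently, we compute the Lie algebra homology of free pre-Lie algebras. The algebra is free exactly when the ground ring contains $\mathbb Q$. In characteristic $p$ it has infinite global dimension, and we give a product formula for its graded Betti numbers. Over $\mathbb Z$, every finite abelian group is a summand of its homology in every positive homological degree. In contrast, we show that the dual of the Connes–Kreimer Hopf algebra is free over every commutative ring, on an explicit set of forests.

## 1. Introduction

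### Setting

Fix a finite nonempty set $D$. A *tree* is an isomorphism class of finite unordered rooted trees with vertices labelled by $D$. The case $|D|=1$ is that of unlabelled trees. A *forest* is a monomial
$$F=t_1^{m_1}\cdots t_r^{m_r}\qquad(t_j\text{ distinct trees},\ m_j\ge 1).$$
Its degree $|F|$ is its number of vertices, and we put $r(F)=r$.

For a commutative ring $R$, let $A_R$ be the free $R$-module on forests. The product $F*F'$ is the sum over all ways of either grafting each component of $F$ on a vertex of $F'$ or leaving it as a new component. Adding an unlabelled root to each forest identifies $A_R$ with the Hopf algebra of labelled trees of Grossman and Larson [GL]. Its structure constants are integers, so it is defined over every $R$.

Let $L_R\subset A_R$ be the span of the trees, with
$$s\triangleright t=\sum_{v\in t}s\curvearrowright_v t,\qquad [s,t]=s\triangleright t-t\triangleright s.$$
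Here $s\curvearrowright_v t$ is obtained by making the root of $s$ a child of $v$. This is the free pre-Lie algebra on $D$ [CL, DL].

### Previous results

Grossman and Larson work over a field of characteristic zero. They attach a Hopf algebra to each family of trees satisfying their axioms [GL, Theorem 3.2]. Their structure theorem [GL, Theorem 6.3] says that it is a free algebra if the family has the *unique decomposition property*. This covers ordered and heap-ordered trees, and the proof works over any ring. It does not cover unordered trees, that is, the algebra $A_R$.

For unordered trees, the best results concern fields $\Bbbk$ of characteristic zero.

* $A_\Bbbk$ is isomorphic to the graded dual of the Connes–Kreimer Hopf algebra [CK], by Panaite [Pa] and Hoffman [Ho].
* $A_\Bbbk$ is a free algebra and $L_\Bbbk$ is a free Lie algebra, by Foissy [Fo] and Chapoton [Ch]. Equivalently, $\operatorname{Tor}_i^{A_\Bbbk}(\Bbbk,\Bbbk)=0$ for $i\ge2$.
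* Bergeron and Livernet [BL] gave explicit generators in the multilinear setting. Dotsenko [Dot] identified the species of generators, proving a conjecture of Chapoton.

In characteristic $p$, identities for $p$-th powers in pre-Lie algebras were studied by Dzhumadil'daev [Dz], Dokas [Dok], and Ehret and Gilliers [EG]. To my knowledge, the homology of $A_R$ has not been computed over $\mathbb Z$ or in any positive characteristic.

### New results

Let $I_m$ be the kernel of the sum map $\mathbb Z^m\to\mathbb Z$, a module over the symmetric group $S_m$. For $F=t_1^{m_1}\cdots t_r^{m_r}$, put
$$\Sigma_F=S_{m_1}\times\dots\times S_{m_r},\qquad I_F=I_{m_1}\otimes\dots\otimes I_{m_r}.$$
A subscript $n$ denotes the part with $n$ vertices. Group cohomology in negative degrees is zero.

**Theorem A.** *For every commutative ring $R$ and all $i\ge2$, $n\ge1$,*
$$\operatorname{Tor}^{A_R}_i(R,R)_n\;\cong\;H_i(L_R;R)_n\;\cong\;\bigoplus_{|F|=n}H^{\,r(F)-i}(\Sigma_F;\,I_F\otimes R).$$
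*For $R=\mathbb Z$ and $i=1$, the right-hand side is isomorphic to the torsion subgroup of the group of indecomposables $\operatorname{Tor}_1^{A_{\mathbb Z}}(\mathbb Z,\mathbb Z)_n$.*

Over $\mathbb Q$ the right-hand side vanishes, which recovers the Foissy–Chapoton theorem. In characteristic $p$, put
$$h_m(y)=\sum_{j\ge0}\dim H^j(S_m;\mathbb F_p)\,y^{-j}.$$
These series were determined by Nakaoka [Na2].

**Corollary B.** *Let $\Bbbk$ be a field of characteristic $p>0$, and let $i\ge2$.*

1. *The dimension of $\operatorname{Tor}_i^{A_\Bbbk}(\Bbbk,\Bbbk)_n$ is the coefficient of $y^iz^n$ in*
$$\prod_{\text{trees }t}\Big((1+yz^{p|t|})\sum_{l\ge0}h_{pl}(y)\,z^{pl|t|}\Big).$$
2. *List the sizes of all trees as $n_1\le n_2\le\cdots$. Then $\operatorname{Tor}_i^{A_\Bbbk}(\Bbbk,\Bbbk)_n\ne0$ if and only if $p\mid n$ and $n\ge p(n_1+\dots+n_i)$. In particular, $A_\Bbbk$ has infinite global dimension.*

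The Euler characteristic of the Chevalley–Eilenberg complex is $\prod_t(1-z^{|t|})$, so this also determines $\operatorname{Tor}_1$. We thus obtain the number of generators and relations of each degree in a minimal presentation of $A_\Bbbk$. For unlabelled trees and any $p$, the first relations occur in degrees $3p,4p,5p,6p$, and there are $1,3,10,28$ of them respectively.

**Corollary C.**

1. *For every $i\ge1$, every finite abelian group is a direct summand of $\operatorname{Tor}_i^{A_{\mathbb Z}}(\mathbb Z,\mathbb Z)$.*
2. *Let $R\neq0$. Then $A_R$ is a free algebra if and only if $R\supseteq\mathbb Q$. The same criterion holds for $L_R$ to be a free Lie algebra.*

The other natural integral form of $A_{\mathbb Q}$ behaves differently. Let $A'_R$ be the graded dual of the Connes–Kreimer Hopf algebra over $R$, with basis $F^*$ dual to the forests. In Section 7 we define an explicit class of forests called *atoms*.

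**Theorem D.** *For every commutative ring $R$, the algebra $A'_R$ is freely generated by the elements $g^*$, where $g$ is an atom. Hence the Connes–Kreimer coalgebra is a tensor coalgebra over every $R$.*

**Remark.** The bare failure of freeness in characteristic $p$ has a short explanation. Permuting the $p$ copies of a tree $t$ cyclically shows that $F*t^p=F\,t^p$. So the forests $t^p$ generate a commutative polynomial subalgebra. Closely related identities appear in [EG, §2], building on [Dz]. The resulting commutation relations do not give a presentation: for unlabelled trees there are only $1,2,6,14$ of them in degrees $3p,\dots,6p$.

### Method

We use Chapoton's observation [Ch] that the positive tensor powers of $L$ are free $A$-modules. His proof then splits symmetric powers off tensor powers, which needs characteristic zero. We replace the symmetric powers by cochain complexes of symmetric groups, in the Barratt–Eccles model [BE]. This gives a complex that computes $H_i(L)$ for $i\ge2$ (Section 3). Its associated graded complex has the homology in Theorem A (Section 4).

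The main step is to show that passing to the associated graded does not change the homology, even integrally. We do this by removing the grafting operation one level at a time (Section 5).

We use the following standard facts. For a Lie algebra that is free over the ground ring, the Poincaré–Birkhoff–Witt theorem holds, and the Chevalley–Eilenberg complex computes Tor over the enveloping algebra [CE, Chapter XIII]. We also use Shapiro's lemma and the transfer and double coset formulas [Br, Chapter III].

## 2. The enveloping algebra

A *pre-Lie algebra* is a module $P$ with a product $\triangleright$ such that $x\triangleright(y\triangleright z)-(x\triangleright y)\triangleright z$ is symmetric in $x,y$. The commutator is then a Lie bracket, and $\triangleright$ makes $P$ a module over this Lie algebra. We always use this module structure on $P$.

**Lemma 1.** *We have $U(L_R)\cong A_R$. For $k\ge1$, the module $L_R^{\otimes k}$ is free over $U(L_R)$.*

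*Proof.* For a tree $s$ and a forest $F$,
$$s*F=sF+\sum_{v\in F}s\curvearrowright_vF.$$
Hence $s*t-t*s=[s,t]$, which gives a homomorphism $U(L_R)\to A_R$. Also, $t_1*\dots*t_k$ is the forest $t_1\cdots t_k$ plus forests with fewer components. So a PBW basis maps to a basis.

For $d\in D$, let $\langle F\rangle_d$ be the tree obtained by adding a root labelled $d$ to $F$. Then $s\triangleright\langle F\rangle_d=\langle s*F\rangle_d$. Thus $L_R$ is a direct sum of $|D|$ copies of the left module $U=U(L_R)$.

Finally, let $Q$ be a $U$-module that is free over $R$. The map $u\otimes x\mapsto\sum u_{(1)}\otimes u_{(2)}x$ is an isomorphism from the free $U$-module $U\otimes Q$ to $U\otimes Q$ with the diagonal action. Its inverse is given by the antipode. Take $Q=L_R^{\otimes(k-1)}$. ∎

This proves the first isomorphism in Theorem A.

## 3. A comparison complex

### Cochains of symmetric groups

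Let $M$ be a free $R$-module. For a finite set $K$, let $\operatorname{Ord}(K)$ be the set of linear orders on $K$. For $k,q\ge0$, define
$$B^q_k(M)=\{S_k\text{-equivariant maps }\operatorname{Ord}(\{1,\dots,k\})^{q+1}\to M^{\otimes k}\},$$
and put $B^q(M)=\bigoplus_kB^q_k(M)$. The differential is
$$(\delta f)(o_0,\dots,o_{q+1})=\sum_j(-1)^jf(o_0,\dots,\widehat{o_j},\dots,o_{q+1}).$$
Since $S_k$ acts freely on linear orders, evaluation at orbit representatives gives
$$B_k^q(M)\cong(M^{\otimes k})^{\oplus (k!)^q}.\tag{1}$$

By equivariance, $f\in B^q_k(M)$ determines a map $f_K:\operatorname{Ord}(K)^{q+1}\to M^{\otimes K}$ for every $k$-element set $K$. For $u\in M$, define $u\cdot f\in B^q_{k+1}(M)$ by
$$(u\cdot f)_K(\mathbf o)=\sum_{z\in K}u_{[z]}\otimes f_{K\setminus z}(\mathbf o|_{K\setminus z}),\qquad |K|=k+1.\tag{2}$$
Here $u_{[z]}$ means $u$ in position $z$, and every order in the tuple $\mathbf o$ is restricted to $K\setminus z$.

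These operators commute with $\delta$. They also commute with one another: $u\cdot(u'\cdot f)$ and $u'\cdot(u\cdot f)$ are the same sum over pairs of distinct positions for $u$ and $u'$.

### The complex of a triple

A *triple* $(\mathfrak g,M,\nu)$ consists of a Lie algebra $\mathfrak g$, a $\mathfrak g$-module $(M,\triangleright)$, and a linear map $\nu:\mathfrak g\to M$ with
$$\nu([x,y])=x\triangleright\nu(y)-y\triangleright\nu(x).$$
Both $\mathfrak g$ and $M$ are assumed free over $R$.

The diagonal action on $M^{\otimes k}$ gives an action $\triangleright$ on $B^q_k(M)$. It commutes with $\delta$ and satisfies
$$x\triangleright(u\cdot f)=(x\triangleright u)\cdot f+u\cdot(x\triangleright f).$$
Together with the identity for $\nu$, this shows that
$$x\diamond f=x\triangleright f+\nu(x)\cdot f$$
is also an action of $\mathfrak g$ on the complex $B^\bullet(M)$.

Let $Y(\mathfrak g,M,\nu)$ be the total Chevalley–Eilenberg complex for $\diamond$. The summand $\Lambda^a\mathfrak g\otimes B^q(M)$ has homological degree $a-q$. The differential is $\partial+(-1)^a\delta$, where
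$$\begin{aligned}\partial(x_1\wedge\dots\wedge x_a\otimes f)={}&\sum_j(-1)^j\,x_1\wedge\cdots\widehat{x_j}\cdots\wedge x_a\otimes x_j\diamond f\\&+\sum_{j<l}(-1)^{j+l}[x_j,x_l]\wedge x_1\wedge\cdots\widehat{x_j}\cdots\widehat{x_l}\cdots\wedge x_a\otimes f.\end{aligned}$$
The construction is functorial for pairs of maps $\mathfrak g\to\mathfrak g'$, $M\to M'$ that respect the bracket, the action and $\nu$. By (1), it commutes with extension of scalars.

For a pre-Lie algebra $P$, put
$$X(P)=Y(P,P,\mathrm{id}).$$
For a free module $M$, let $X_0(M)$ be this complex for the zero product on $M$, and put
$$E_i(M)=H_i(X_0(M)).$$
Both $X_0$ and $E$ are functorial for all linear maps.

In every triple below, $\mathfrak g$ and $M$ are positively graded by the number of vertices, with finite rank in each degree. So $Y=\bigoplus_nY_n$, and $Y_n$ has finite rank in each homological degree.

Give $\Lambda^a\mathfrak g\otimes B^q_k(M)$ the *weight* $a+k$. In $Y_n$ the weight is at most $n$. The terms of the differential involving $\delta$ or $\nu$ preserve the weight. Those involving the bracket or $\triangleright$ lower it by one. So weight defines a finite filtration of $Y_n$, and the associated graded complex is obtained by setting the bracket and $\triangleright$ to zero. In particular,
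$$\operatorname{gr}X(P)=X_0(P).\tag{3}$$

**Proposition 2.** *Let $L=L_{\mathbb Z}$ and $n\ge1$. There is a map $H_i(X(L))_n\to H_i(L;\mathbb Z)_n$ that is bijective for $i\ge2$, and injective with torsion-free cokernel for $i=1$.*

*Proof.* The sum $B_+=\bigoplus_{k\ge1}B_k(L)$ is a subcomplex of $L$-modules. Let $X_+\subset X(L)$ be the corresponding subcomplex. The quotient $B(L)/B_+$ is
$$\mathbb Z\xrightarrow{0}\mathbb Z\xrightarrow{1}\mathbb Z\xrightarrow{0}\cdots$$
with trivial action. It is homotopy equivalent to $\mathbb Z$, so $X(L)/X_+$ computes $H_*(L;\mathbb Z)$.

Fix $q$, and filter $B_+^q$ by the submodules $B^q_{\ge k}$. The successive quotients are the modules $B^q_k(L)$, $k\ge1$, with action $\triangleright$. They are free over $U(L)$ by (1) and Lemma 1. Hence $B^q_+/B^q_{>n}$ is free over $U(L)$.

The submodule $B^q_{>n}$ contributes nothing in vertex degree $n$. Therefore $H_a(L;B_+^q)_n$ is zero for $a>0$ and torsion-free for $a=0$.

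In vertex degree $n$ we have $0\le a\le n$. It follows that $(X_+)_n$ is quasi-isomorphic to the complex $H_0(L;B_+^\bullet)_n$, which consists of torsion-free groups in homological degrees $\le0$. Thus $H_i(X_+)_n=0$ for $i>0$, and $H_0(X_+)_n$ is torsion-free. Now use the exact sequence
$$H_i(X_+)\to H_i(X(L))\to H_i(L;\mathbb Z)\to H_{i-1}(X_+).\qquad∎$$

## 4. The case of the zero product

Let $M$ be a free $R$-module with a chosen basis. For a monomial $F=t_1^{m_1}\cdots t_r^{m_r}$ in the basis elements, define $\Sigma_F$ and $I_F$ as before.

The differential of $X_0(M)$ preserves the total number of occurrences of each basis element in the exterior and tensor factors. Hence $X_0(M)=\bigoplus_FX_0(M)_F$.

**Proposition 3.** $H_i(X_0(M)_F)\cong H^{r-i}(\Sigma_F;I_F\otimes R)$.

*Proof.* Let $K=K_1\sqcup\dots\sqcup K_r$ with $|K_j|=m_j$, so that $\Sigma=\Sigma_F$ acts on $K$. For $J\subseteq\{1,\dots,r\}$, a *$J$-transversal* is a set $Z\subseteq K$ with one point in $K_j$ for each $j\in J$ and no other points. The group $\Sigma$ permutes the $J$-transversals transitively. The stabilizer of $Z$ is $\Sigma_Z=\prod_j\operatorname{Sym}(K_j\setminus Z)$.

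Let $C$ be the complex of $R\Sigma$-modules with a basis element $e_Z$ in degree $|Z|$ for each transversal $Z$, and with
$$\partial e_Z=\sum_l(-1)^le_{Z\setminus z_l}.$$
Here $z_1,z_2,\dots$ are the points of $Z$, in the order of the blocks $K_j$. Up to an overall sign, $C$ is the tensor product of the two-term complexes $R[K_j]\to R$ given by the sum maps. These maps are split surjections of $R$-modules. So the homology of $C$ is $I_F\otimes R$, concentrated in degree $r$.

The modules $\mathbb Z[\operatorname{Ord}(K)^{q+1}]$ form a free resolution of $\mathbb Z$ over $\Sigma$. Consequently the total complex of
$$\operatorname{Map}_\Sigma(\operatorname{Ord}(K)^{\bullet+1},C)\tag{4}$$
has homology $H^{r-i}(\Sigma;I_F\otimes R)$ in degree $i$. We construct a quasi-isomorphism from $X_0(M)_F$ to (4).

The complex $X_0(M)_F$ is spanned by elements $t_J\otimes f$. Here $t_J$ is the increasing wedge of the $t_j$ for $j\in J$, and $f\in B^q(M)$ has content $F/\prod_{j\in J}t_j$.

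For a $J$-transversal $Z$, let $f^Z(\mathbf o)$ be the coefficient in $f_{K\setminus Z}(\mathbf o)$ of the basis tensor having $t_j$ in every position of $K_j\setminus Z$. The basis tensors of this content form one orbit under $\operatorname{Sym}(K\setminus Z)$, with stabilizer $\Sigma_Z$. So $f\mapsto f^Z$ identifies the cochains of this content with
$$\operatorname{Map}_{\Sigma_Z}(\operatorname{Ord}(K\setminus Z)^{q+1},R).$$

Define
$$\Phi(t_J\otimes f)(\mathbf o)=\sum_{Z\text{ a }J\text{-transversal}}f^Z(\mathbf o|_{K\setminus Z})\,e_Z.$$
This function of $\mathbf o$ is $\Sigma$-equivariant, and $\Phi$ commutes with $\delta$. If $j\in J$ and $Z'$ is a $(J\setminus j)$-transversal, then (2) gives
$$(t_j\cdot f)^{Z'}(\mathbf o|_{K\setminus Z'})=\sum_{z\in K_j}f^{Z'\cup z}(\mathbf o|_{K\setminus(Z'\cup z)}).$$
So $\Phi$ also commutes with $\partial$.

Fix $J$ and a $J$-transversal $Z$. Taking the coefficient of $e_Z$ identifies the $J$-part of $\Phi$ with the map
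$$\operatorname{Map}_{\Sigma_Z}(\operatorname{Ord}(K\setminus Z)^{\bullet+1},R)\to\operatorname{Map}_{\Sigma_Z}(\operatorname{Ord}(K)^{\bullet+1},R)$$
induced by restriction of orders. Restriction is an augmentation-preserving map between two free resolutions of $\mathbb Z$ over $\Sigma_Z$. The displayed map is therefore a quasi-isomorphism. Filtering by $|J|$, which lies between $0$ and $r$, shows that $\Phi$ is a quasi-isomorphism. ∎

**Lemma 4.** *If some $m_j$ is invertible in $R$, then $H^*(\Sigma_F;I_F\otimes R)=0$.*

*Proof.* Put $m=m_j$. Since $I_1=0$, we may assume $m\ge2$. Write $\Sigma_F=S_m\times\Sigma'$ and $I_F\otimes R=I_m\otimes Q$, where $S_m$ acts trivially on $Q$. Put $T_l=H^*(S_l\times\Sigma';Q)$.

Consider the exact sequence
$$0\to I_m\otimes Q\to\mathbb Z^m\otimes Q\to Q\to0.$$
By Shapiro's lemma, its surjection induces the transfer $\operatorname{tr}:T_{m-1}\to T_m$. It suffices to show that this map is bijective.

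We have $\operatorname{tr}\circ\operatorname{res}=m$ on $T_m$. There are two double cosets of $S_{m-1}$ in $S_m$. The nontrivial one is represented by the transposition $(m-1,m)$, which centralizes $S_{m-2}$. So on $T_{m-1}$ the double coset formula gives
$$\operatorname{res}\circ\operatorname{tr}=\mathrm{id}+\operatorname{tr}_{S_{m-2}}^{S_{m-1}}\operatorname{res}_{S_{m-2}}^{S_{m-1}}=1+(m-1)=m.$$
Both composites are invertible, so $\operatorname{tr}$ is bijective. ∎

## 5. Removing the grafting operation

**Proposition 5.** *Let $p$ be a prime, $R=\mathbb Z_{(p)}$ and $L=L_R$. Then $H_i(X(L))_n\cong E_i(L)_n$ for all $i\in\mathbb Z$ and $n\ge1$.*

*Proof.* Fix $n$.

**Step 1: trees with levels.** The *depth* of a vertex is its distance from the root. For a tree $t$ and an integer $a\ge0$, let $t[a]$ be a copy of $t$ in which each vertex $v$ is given the *level* $a+\operatorname{depth}(v)$. Let $P$ be the free $R$-module on those $t[a]$ whose levels are all at most $n$. Define
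$$s[a]\triangleright t[b]=\sum_{\substack{v\in t[b]\\ \operatorname{level}(v)=a-1}}(s\curvearrowright_vt)[b].$$

These graftings do not change the level of any vertex, so the product is well defined. For basis elements $x,y,z$, the expression $x\triangleright(y\triangleright z)-(x\triangleright y)\triangleright z$ is the sum of all permitted ways of grafting both $x$ and $y$ on vertices of $z$. It is symmetric in $x,y$, so $P$ is a pre-Lie algebra.

Define $\varphi:L\to P$ by $\varphi(t)=\sum_at[a]$, summing over those $a$ for which $t[a]$ is a basis element. This is a pre-Lie homomorphism. Indeed, the terms of $\varphi(s)\triangleright\varphi(t)$ are indexed by the pairs $(b,v)$ for which both $t[b]$ and $s[b+\operatorname{depth}(v)+1]$ are basis elements. These are exactly the pairs for which $(s\curvearrowright_vt)[b]$ is a basis element.

Let $W_m$ be the span of the basis elements $t[m]$, and put $P_m=W_0\oplus\dots\oplus W_m$. Each $P_m$ is a subalgebra, $P_n=P$, and the product on $P_0$ is zero.

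**Step 2: an intermediate complex.** Fix $1\le m\le n$. An element of $P_m$ can only be grafted on vertices of level less than $m$. Hence
$$P_m\triangleright W_m=0,\qquad P_m\triangleright P_{m-1}\subseteq P_{m-1}.$$
The projection $\pi_m:P_m\to P_{m-1}$ with kernel $W_m$ is therefore a map of $P_m$-modules, although it need not be a map of algebras. It follows that $(P_m,P_{m-1},\pi_m)$ is a triple. Let $Y^{(m)}$ be its complex. The morphisms of triples $(\mathrm{id},\pi_m)$ and $(\text{inclusion},\mathrm{id})$ give filtered chain maps
$$X(P_m)\xrightarrow{\ \alpha\ }Y^{(m)}\xleftarrow{\ \beta\ }X(P_{m-1}).$$

Since $\pi_m(W_m)=0$, we have
$$\operatorname{gr}Y^{(m)}=\Lambda(W_m)\otimes X_0(P_{m-1}),$$
with zero differential on the first factor. Thus
$$H_*(\operatorname{gr}Y^{(m)})=\Lambda(W_m)\otimes E(P_{m-1}).\tag{5}$$
Let $\rho:\operatorname{gr}Y^{(m)}\to X_0(P_{m-1})$ be the chain map that kills $\Lambda^{>0}(W_m)\otimes X_0(P_{m-1})$. Then
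$$\rho\circ\operatorname{gr}\alpha=X_0(\pi_m),\qquad\rho\circ\operatorname{gr}\beta=\mathrm{id}.\tag{6}$$

**Step 3: a grading that removes $\Lambda(W_m)$.** For basis elements $u\in W_m$ and $x\in P_m$, let $c_u(x)$ be the number of level-$m$ vertices $v$ of $x$ such that $v$ and its descendants form a copy of $u$.

In $P_m$, grafting takes place only on vertices of level less than $m$. It does not change the descendants of any level-$m$ vertex. So every term of $x\triangleright y$ has $c_u$-value $c_u(x)+c_u(y)$. The map $\pi_m$ is also homogeneous for each $c_u$. Extended additively to exterior and tensor products, the numbers $(c_u)_u$ therefore define a multigrading of the complex $Y^{(m)}$ itself.

Let $\overline Y^{(m)}$ be the direct summand on which every $c_u$ is divisible by $p$. Let $e:Y^{(m)}\to\overline Y^{(m)}$ be the projection. It is a filtered chain map.

We determine the effect of $e$ on (5). By Proposition 3 and Lemma 4, $E(P_{m-1})$ is supported on monomials whose exponents are all divisible by $p$. So every $c_u$ is divisible by $p$ on $E(P_{m-1})$. On the other hand, a basis element $u_1\wedge\dots\wedge u_a$ of $\Lambda^a(W_m)$ with $a>0$ has $c_{u_1}=1$. Therefore
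$$H_*(\operatorname{gr}\overline Y^{(m)})=1\otimes E(P_{m-1}),$$
and $e$ induces the same projection on (5) as $\rho$ does. By (6),
$$H_*(\operatorname{gr}(e\alpha))=E(\pi_m),\qquad H_*(\operatorname{gr}(e\beta))=\mathrm{id}.\tag{7}$$

**Step 4: composition.** We have constructed a zigzag of filtered chain maps
$$X(L)\xrightarrow{X(\varphi)}X(P_n)\to\overline Y^{(n)}\leftarrow X(P_{n-1})\to\cdots\to\overline Y^{(1)}\leftarrow X(P_0).$$
Restrict it to vertex degree $n$, where all filtrations are finite.

By (7), each backward arrow is an isomorphism on the first page of the weight spectral sequence. It is therefore an isomorphism on all later pages, and an isomorphism of filtered modules on homology. Inverting these arrows gives a morphism of spectral sequences and a compatible filtered map
$$\psi:H_*(X(L))_n\to H_*(X(P_0))_n=E(P_0)_n.$$

By (7), the morphism on the first page is $E(\pi_1\cdots\pi_n\varphi)$. For $|t|\le n$ we have $\pi_1\cdots\pi_n\varphi(t)=t[0]$. So the linear map $\pi_1\cdots\pi_n\varphi:L\to P_0$ is bijective in vertex degrees at most $n$, and it induces an isomorphism $E(L)_n\cong E(P_0)_n$.

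Our morphism of spectral sequences is thus an isomorphism on the first page, and hence on the last. Therefore $\psi$ is an isomorphism. ∎

## 6. Proofs of Theorem A and its corollaries

**Proof of Theorem A.** Let $n\ge1$. Proposition 3 and Lemma 4 give $E(L_{\mathbb Q})_n=0$. By (3), $X(L_{\mathbb Q})_n$ is also acyclic. So the finitely generated groups $H_i(X(L_{\mathbb Z}))_n$ and $E_i(L_{\mathbb Z})_n$ are finite. By Proposition 5 their localizations at every prime are isomorphic. Hence the groups are isomorphic.

Proposition 2 now gives
$$H_i(L_{\mathbb Z};\mathbb Z)_n\cong E_i(L_{\mathbb Z})_n\quad(i\ge2),\qquad \operatorname{tors}H_1(L_{\mathbb Z};\mathbb Z)_n\cong E_1(L_{\mathbb Z})_n.$$

For a complex $C$ of finitely generated free abelian groups, the universal coefficient theorem gives an isomorphism of $R$-modules
$$H_i(C\otimes R)\cong (H_i(C)\otimes R)\oplus\operatorname{Tor}_1^{\mathbb Z}(\operatorname{tors}H_{i-1}(C),R).$$
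Apply this in vertex degree $n$ to the Chevalley–Eilenberg complex of $L_{\mathbb Z}$ and to $X_0(L_{\mathbb Z})$. We obtain $H_i(L_R;R)_n\cong E_i(L_R)_n$ for $i\ge2$. Proposition 3, applied to the basis of trees, finishes the proof. ∎

For the corollaries we need the invariants of $I_F$. Let $F$ be nonempty, and let $Q$ be an abelian group with trivial action. Then $I_F\otimes Q$ is the group of $m_1\times\dots\times m_r$ arrays in $Q$ whose sums along all coordinate lines vanish. An invariant array is constant. Hence
$$H^0(\Sigma_F;I_F\otimes Q)\cong\{x\in Q:\ m_1x=\dots=m_rx=0\}.\tag{8}$$

**Proof of Corollary B.** (1) Put
$$f_m(y)=\sum_j\dim H^j(S_m;I_m\otimes\Bbbk)\,y^{1-j}.$$
By Theorem A and the Künneth formula, the required dimension is the coefficient of $y^iz^n$ in
$$\prod_t\Big(1+\sum_{m\ge1}f_m(y)z^{m|t|}\Big).$$

If $p\nmid m$, Lemma 4 and its proof give $f_m=0$ and $h_m=h_{m-1}$.

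Now let $m=pl$ with $l\ge1$. Nakaoka [Na1] proved that the restriction $H^*(S_m;\mathbb F_p)\to H^*(S_{m-1};\mathbb F_p)$ is surjective. Since $\operatorname{tr}\circ\operatorname{res}=m=0$, the transfer is zero. The long exact sequence of $0\to I_m\otimes\Bbbk\to\Bbbk^m\to\Bbbk\to0$ then gives
$$f_{pl}=y\,h_{pl-1}+h_{pl}=y\,h_{p(l-1)}+h_{pl}.$$
Summing over $l$ gives the stated product.

(2) A forest $F$ can contribute to $\operatorname{Tor}_i$ only if $r(F)\ge i$ and all its multiplicities are divisible by $p$. This proves necessity.

Conversely, choose distinct trees $t_1,\dots,t_i$ with $|t_j|=n_j$; note that $n_1=1$. By (8), the forest $t_1^{pl}t_2^p\cdots t_i^p$ contributes a copy of $\Bbbk$ for every $l\ge1$. These forests realize all the stated degrees. ∎

**Proof of Corollary C.** (1) By Lemma 4, $I_F\otimes\mathbb Q$ has no cohomology. Thus (8) gives
$$H^1(\Sigma_F;I_F)\cong H^0(\Sigma_F;I_F\otimes\mathbb Q/\mathbb Z)\cong\mathbb Z/\gcd(m_1,\dots,m_r).$$
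So each of the infinitely many forests $t_1^m\cdots t_{i+1}^m$ contributes a summand $\mathbb Z/m$ to $\operatorname{Tor}_i$. For $i=1$ we also use that the torsion subgroup of a finitely generated abelian group is a direct summand.

(2) If $R\supseteq\mathbb Q$, both algebras are free, by extension of scalars from the Foissy–Chapoton theorem. Otherwise some prime $p$ lies in a maximal ideal of $R$, with residue field $\Bbbk$. If $L_R$ is free, then so is $A_R=U(L_R)$. If $A_R$ is free, then so is $A_\Bbbk$, and $\operatorname{Tor}_2^{A_\Bbbk}(\Bbbk,\Bbbk)=0$. This contradicts Corollary B. ∎

## 7. The Connes–Kreimer algebra

Dualizing the iterated coproduct by admissible cuts gives the following description of $A'_R$. The coefficient of $F^*$ in a product $g_k^*\cdots g_1^*$ is the number of ordered partitions $(V_1,\dots,V_k)$ of the vertices of $F$ such that:

* each set $V_1\cup\dots\cup V_j$ is closed under taking parents;
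* the forest induced on $V_j$ is isomorphic to $g_j$.

### Atoms

*Layer $j$* of a forest consists of its vertices of depth $j-1$. Write $F_{(i,j]}$ for the forest induced on layers $i+1,\dots,j$. When comparing it with $F$, we keep the layer numbers of $F$.

Fix a total order on the isomorphism classes of trees with one marked vertex. Let $F$ have $h\ge1$ layers. For a vertex $v$ in layer $h$ and $1\le l\le h$, let $\kappa_l(v)$ be the component of $v$ in $F_{(h-l,h]}$, marked at $v$. Call $v$ *preferred* if $(\kappa_1(v),\dots,\kappa_h(v))$ is lexicographically maximal among the vertices of layer $h$. Two facts follow directly.

**(a)** The preferred vertices form one orbit of $\operatorname{Aut}(F)$, since $\kappa_h(v)$ determines the orbit of $v$.

**(b)** A preferred vertex of $F$ is preferred in $F_{(i,h]}$ for each $i<h$, since its sequence there is an initial segment of its sequence in $F$.

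Call $j$, with $0<j<h$, a *break* of $F$ if all vertices of layer $j+1$ have the same parent, and that parent is preferred in $F_{(0,j]}$. An *atom* is a nonempty forest with no break.

**Lemma 6.** *Let $0\le i<j<l\le h$. If $j$ is a break of $F$, then it is a break of $F_{(i,l]}$. The converse holds if $i=0$ or $i$ is a break of $F$.*

*Proof.* The first assertion follows from (b). The converse is immediate for $i=0$.

Suppose that $i$ is a break of $F$ and $j$ is a break of $F_{(i,l]}$. Let $v$ be the common parent of layer $j+1$, and choose $v'$ preferred in $F_{(0,j]}$. By (a) and (b), some automorphism of $F_{(i,j]}$ takes $v'$ to $v$. All roots of $F_{(i,j]}$ have the same parent in $F$, so this automorphism extends by the identity to $F_{(0,j]}$. Hence $v$ is preferred in $F_{(0,j]}$. ∎

For a sequence of atoms $w=(g_1,\dots,g_k)$, build a forest $F_w$ as follows. Start with $g_1$. For $j=2,\dots,k$, graft all the roots of $g_j$ on one preferred vertex of the forest built so far. By (a), the result is well defined.

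The $k-1$ junctions are breaks of $F_w$, and by Lemma 6 there are no others. Conversely, by Lemma 6, cutting any forest $F$ at all its breaks gives a sequence of atoms $w$, and $F=F_w$. So $w\mapsto F_w$ is a bijection from sequences of atoms to forests. The empty sequence corresponds to the empty forest.

### Proof of Theorem D

The *profile* of a forest is the sequence of sizes of its layers, padded with zeros. Order profiles lexicographically.

Let $w=(g_1,\dots,g_k)$ be a sequence of atoms, where $g_j$ has $h_j$ layers. Suppose that a partition $(V_1,\dots,V_k)$ contributes to the coefficient of $F^*$ in $g_k^*\cdots g_1^*$.

A path starting at a root of $F$ meets the sets $V_j$ in increasing order, and has at most $h_j$ vertices in $V_j$. So a vertex in layer $l$ of the copy of $g_j$ lies in a layer of $F$ numbered at most
$$h_1+\dots+h_{j-1}+l.$$
This bound is its layer number in $F_w$. Hence the profile of $F$ is at least that of $F_w$, with equality only if every vertex attains the bound.

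In the case of equality, the sets $V_j$ are the consecutive slices of $F$ with $h_1,\dots,h_k$ layers. The partition is then unique. The slices are atoms, so by Lemma 6 every break of $F$ is one of the $k-1$ junctions. If all the junctions are breaks, then $F=F_w$. Also, $F_w^*$ does occur, through its partition into slices.

We conclude that
$$g_k^*\cdots g_1^*=F_w^*+\sum_Fc_FF^*,\qquad c_F\in\mathbb Z,$$
where each $F$ in the sum has either a larger profile than $F_w$, or the same profile and fewer breaks. There are finitely many forests of each degree, and $w\mapsto F_w$ is a bijection. So in each degree the monomials in the $g^*$ are related to the basis $(F^*)$ by a unitriangular integer matrix. They form a basis over every $R$. ∎

Over $\mathbb Q$, the map $F\mapsto|\operatorname{Aut}F|\,F^*$ is an algebra isomorphism $A_{\mathbb Q}\to A'_{\mathbb Q}$ [Pa, Ho]. Thus the atoms also freely generate $A_{\mathbb Q}$. Combining Theorem D with Corollary C shows that, for $R\ne0$, the algebras $A_R$ and $A'_R$ are isomorphic if and only if $R\supseteq\mathbb Q$.
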